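# GAUGE FIXING AND $sl_2$ EMBEDDINGS IN KAC-MOODY REDUCTIONS TO $\mathcal W$-ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study reductions of a Kac-Moody Poisson bracket algebra by first class constraints with a nilpotent gauge algebra. We prove that the gauge invariant differential polynomials are freely generated if and only if, after a canonical ideal is divided out, the constraints admit a global differential polynomial gauge fixing. For every such reduction to a $\mathcal W$-algebra we obtain an $sl_2$ embedding, the central charge and the form of the spectrum. No Drinfeld-Sokolov gauge, special Virasoro density or positivity of the weights is assumed. We also construct Drinfeld-Sokolov reductions whose $\mathcal W$-algebras differ from all the canonical ones, even up to free fields.

## 1. Review of Kac-Moody Reductions

This paper strengthens the $sl_2$ theorem stated in Section 4 of Fehér's report [1]. We first recall the setting and the known results. They lead to three questions, which are answered in the following sections.

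Let $G$ be a finite dimensional complex Lie algebra with an invariant, nondegenerate scalar product. For a $G$-valued current $J$ put $\nabla=\partial-{\rm ad}\,J$. We write the Kac-Moody (KM) Poisson bracket as
$$
\{F_1,F_2\}=\int\Big\langle \frac{\delta F_1}{\delta J},\nabla\frac{\delta F_2}{\delta J}\Big\rangle .\tag{1.1}
$$
Let $\Gamma\subset G$ be a subalgebra and $C_0\in G$ an element, with $\Gamma\subset\Gamma^\perp$ and $[C_0,\Gamma]\subset\Gamma^\perp$. Then the constraints
$$
J=C_0+j,\qquad j(x)\in\Gamma^\perp,\tag{1.2}
$$
are first class. They generate the gauge transformations $\delta_\epsilon J=\nabla\epsilon$ with $\epsilon(x)\in\Gamma$, whose finite form is $h\cdot J={\rm Ad}_hJ+h'h^{-1}$.

Let $\mathcal O$ be the ring of differential polynomials in $j$, and $\mathcal R\subset\mathcal O$ the gauge invariant subring. The bracket (1.1) closes on $\mathcal R$. We call $\mathcal R$ *freely generated* if it is the ring of differential polynomials in finitely many independent elements $W^a$, called a *basis*. We set $m=\dim G-2\dim\Gamma$.

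For $L\in\mathcal R$ put $Q_\phi=\int\phi L$ and $\delta_\phi=\{\,\cdot\,,Q_\phi\}$. The element $L$ is a *Virasoro density* if
$$
\delta_\phi L=\phi L'+2\phi'L+\kappa\phi'''\tag{1.3}
$$
for a constant $\kappa$, which measures the central charge. A field $W$ is *primary* of weight $\Delta\in{\bf C}$ if
$$
\delta_\phi W=\phi W'+\Delta\phi'W.\tag{1.4}
$$
It is *quasi-primary* if (1.4) holds whenever $\phi'''=0$. A *$\mathcal W$-algebra* has a basis consisting of $L$ and primary fields.

The usual Virasoro density comes from an element $H$ with
$$
[H,\Gamma]\subset\Gamma,\qquad H\in\Gamma^\perp,\qquad[H,C_0]=C_0.\tag{1.5}
$$
It is $L_H=\frac12\langle J,J\rangle+\langle H,J'\rangle$. It has $\kappa=-\langle H,H\rangle$ and acts by
$$
\delta_\phi J=\phi J'+\phi'(J-[H,J])-\phi''H.\tag{1.6}
$$
Suppose that $H$ is diagonalizable. As in [2], a *Drinfeld-Sokolov (DS) gauge* is an $H$-graded complement $V$ of $[C_0,\Gamma]$ in $\Gamma^\perp$ such that $C_0+V$ is a global gauge section, whose components form a basis of $\mathcal R$. The prototype is due to Drinfeld and Sokolov [3]. Every $sl_2$ subalgebra $\mathcal S$, with relations
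$$
[M_0,M_\pm]=\pm M_\pm,\qquad[M_+,M_-]=2M_0,\tag{1.7}
$$
gives a reduction of this type [4, 5]. The result is the *canonical* $\mathcal W$-algebra $\mathcal W_{\mathcal S}^G$.

The theorem of [1] goes in the opposite direction. Assume that $\mathcal R$ is a $\mathcal W$-algebra on $m$ generators, that its Virasoro density is $L_H$, and that DS gauges exist. Then (1.7) holds with $M_0=H$, $M_+=C_0$ and some $M_-\in\Gamma$.

The strongest later form of this theorem known to us is due to Fehér, O'Raifeartaigh, Ruelle and Tsutsui [2]. They showed that a quasi-primary basis suffices. Assuming nonnegative weights, they also showed that the weights $\Delta\ge\frac32$ are the canonical ones. Their noncanonical examples are products of $\mathcal W_{\mathcal S}^G$ with free fields, and they conjectured that nothing else occurs for nonnegative weights. Both $L_H$ and the DS gauge remain hypotheses in [2]. Without a DS gauge, the failure of free generation was established in examples [2, 6].

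Three questions therefore arise.

i) Is a gauge fixing necessary for free generation?

ii) Is an $sl_2$ embedding still present if the DS gauge and the form $L_H$ are not assumed?

iii) Does the embedding determine the $\mathcal W$-algebra up to free fields?

For gauge algebras consisting of nilpotent elements, we answer the first two in the affirmative. The answer to the third is negative.

## 2. Is Gauge Fixing Necessary for Free Generation?

One elementary mechanism has to be separated off. If $\Gamma$ is the nilradical of a parabolic subalgebra and $C_0=0$, then $\mathcal R$ is the KM algebra of the Levi factor. It is freely generated, although the gauge group does not act freely.

In general, let $\mathcal I$ be the largest subspace of $\Gamma$ stable under ${\rm ad}\,C_0$ and ${\rm ad}\,\Gamma^\perp$. Then $\mathcal P:=\mathcal I^\perp$ is the smallest subspace containing $\Gamma^\perp$ with the same stability. Hence $\mathcal P$ is a subalgebra and $\mathcal I$ is an ideal in it. Our standing assumption is:
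$$
{\rm ad}\,\gamma\ \hbox{ is nilpotent for all }\gamma\in\Gamma,\qquad\hbox{and}\qquad C_0\in\mathcal P.\tag{2.1}
$$
The second condition follows from (1.5) when $H$ exists. For simple $G$ it follows from the first condition. Indeed, a subalgebra whose orthogonal complement is a subalgebra of nilpotent elements is parabolic [7], and $C_0$ normalizes $\mathcal P$. In Section 3 we check that the hypotheses of [1] imply (2.1) and $\mathcal I=0$.

Put $\bar G=\mathcal P/\mathcal I$ and $\bar\Gamma=\Gamma/\mathcal I$. For simple $G$, the algebra $\bar G$ is a Levi factor. The operator $\nabla$ maps the $\mathcal I$-valued formal power series onto themselves. So the invariants of the $\mathcal I$-valued gauge transformations are exactly the differential polynomials in $j$ modulo $\mathcal I$. Their gradients lie in $\mathcal P$, and (1.1) descends to $\bar G$. Thus $(\bar G,\bar\Gamma,\bar C_0)$ gives the same Poisson bracket algebra $\mathcal R$ and the same $m$, and its own ideal $\mathcal I$ is zero.

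**Theorem 1.** *Assume (2.1). The ring $\mathcal R$ is freely generated if and only if there is a change of variables*
$$
\bar J=g\cdot\mathcal J(W),\qquad g(x)\in\exp\bar\Gamma,\quad W(x)\in{\bf C}^m,\tag{2.2}
$$
*for the constrained current $\bar J\in\bar C_0+\bar\Gamma^\perp$, which is differential polynomial in both directions. In this case any basis of $\mathcal R$ can serve as $W$. Moreover, ${\rm ad}\,X$ is injective on $\bar\Gamma$ for every $X\in\bar C_0+\bar\Gamma^\perp$.*

The section $\mathcal J(W)$ is not claimed to be linear in $W$, as it is in a DS gauge.

*Proof.* In the variables (2.2) the gauge group acts by $g\mapsto hg$, so (2.2) implies free generation. For the converse, let $W^1,\dots,W^s$ be a basis. We drop the bars, so that $\mathcal I=0$. Then $C_0$ and $\Gamma^\perp$ generate $G$, and $\Gamma$ contains no nonzero central element. Hence $\mathcal N=\exp\Gamma$ is a unipotent subgroup of $GL(G)$. Let $K$ be the fraction field of $\mathcal O$.

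We use the following observation.

$(*)$ If a matrix $\Phi$ over $K$ satisfies an equation $\Phi'=f(\Phi,j)$ with $f$ polynomial, then $\Phi$ is constant.

Otherwise $\Phi$ would have some order $k\ge0$ in $j$. Then $\Phi'$ would have order $k+1$, while $f(\Phi,j)$ has order at most $k$.

*Step 1: the linearized complex.* Let $\Omega$ and $\Omega_{\mathcal R}$ be the modules of differentials of $\mathcal O$ and $\mathcal R$. Let $E$ be the $\mathcal O$-module of linear differential polynomials in a $\Gamma$-valued test function $\epsilon$. Setting $\alpha(dP)=\delta_\epsilon P$, we obtain a complex
$$
0\longrightarrow\mathcal O\otimes_{\mathcal R}\Omega_{\mathcal R}\longrightarrow\Omega\stackrel{\alpha}{\longrightarrow}E\longrightarrow\mathcal C\longrightarrow0,\qquad\mathcal C:={\rm Coker}\,\alpha.\tag{2.3}
$$
The first three modules are free over $\mathcal O[\partial]$, and hence over $\mathcal O$.

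The image of $\alpha$ is spanned by the derivatives of the expressions $\langle a,\nabla\epsilon\rangle$, $a\in G$. Modulo these, $\partial\langle a,\epsilon\rangle=\langle\nabla a,\epsilon\rangle$ for $a\in G\otimes\mathcal O$. Therefore
$$
\mathcal C=(G\otimes\mathcal O)/\mathcal M,\qquad\mathcal M=\sum_{k\ge0}\mathcal O\,\nabla^k\Gamma^\perp,\tag{2.4}
$$
and $\mathcal C$ is finitely generated over $\mathcal O$.

Write the subspace $K\mathcal M\subset G\otimes K$ as the graph of a matrix $\Phi$ over a constant subspace. Its $\nabla$-stability is a Riccati equation for $\Phi$, so $\Phi$ is constant by $(*)$. Thus $K\mathcal M$ is spanned by a constant subspace which contains $\Gamma^\perp$ and is stable under ${\rm ad}(C_0+\Gamma^\perp)$. This subspace is $G$. Hence $\mathcal C$ is a torsion module.

*Step 2: the complex is exact.* The first map is injective because the $\partial^kW^a$ are algebraically independent. It remains to prove exactness at $\Omega$.

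Let $\mathcal O_n$ be the subring of elements of order at most $n$, and put $\mathcal R_n=\mathcal R\cap\mathcal O_n$. The gauge group acts on $\mathcal O_n$ through a finite dimensional unipotent group. Such a group is connected and has no characters, so its rational invariants are ratios of elements of $\mathcal R_n$. By Rosenlicht's theorem, the kernel of $\alpha$ on the differentials of $\mathcal O_n$ has rank $e={\rm tr.deg}\,\mathcal R_n$.

We claim that for every irreducible $p\in\mathcal O_n$, there are $e$ elements of $\mathcal R_n$ whose differentials are linearly independent modulo $p$.

Suppose first that $p\notin\mathcal R_n$. The locus where $d\mathcal R_n$ has rank less than $e$ is a proper, closed, invariant subset. Its components of codimension one are defined by invariants. It therefore does not contain $\{p=0\}$.

Suppose next that $p\in\mathcal R_n$. Then $p\mathcal O_n\cap\mathcal R_n=p\mathcal R_n$. The $p$-adic valuation restricts to a valuation of ${\rm Frac}\,\mathcal R_n$ with residue field ${\rm Frac}(\mathcal R_n/p)$. For an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension itself. So ${\rm tr.deg}(\mathcal R_n/p)\ge e-1$. Take $p$ together with $e-1$ invariants that are algebraically independent modulo $p$. This proves the claim.

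Now any $\omega\in{\rm Ker}\,\alpha$ is a unique $K$-linear combination of the $d\,\partial^kW^a$. Apply the claim with $n$ large, together with Cramer's rule. It shows that no irreducible $p$ occurs in a denominator of the coefficients. Since $\mathcal O$ is factorial, the coefficients lie in $\mathcal O$.

*Step 3: $\mathcal C=0$.* Suppose not. The annihilator of $\mathcal C$ is then a nonzero, proper differential ideal. Let $\mathfrak p$ be a minimal prime over it. In characteristic zero, $\mathfrak p$ is again a differential ideal.

Choose $0\ne p\in\mathfrak p$ of least degree. Let $u^{(k)}$ be a variable of highest order occurring in $p$. Then $\sigma=\partial p/\partial u^{(k)}$ is not in $\mathfrak p$. The derivative $\partial^ip$ is linear in $u^{(k+i)}$, with coefficient $\sigma$, for $i\ge1$. Hence $p',p'',p'''$ can replace $u^{(k+1)},u^{(k+2)},u^{(k+3)}$ as polynomial coordinates on $\mathcal O[1/\sigma]$. They therefore form a regular sequence in $\mathcal O_{\mathfrak p}$.

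Suitable powers $x_1,x_2,x_3$ of these elements annihilate $\mathcal C_{\mathfrak p}$. The Koszul complex gives
$$
{\rm Tor}_3\big(\mathcal O_{\mathfrak p}/(x_1,x_2,x_3),\,\mathcal C_{\mathfrak p}\big)=\mathcal C_{\mathfrak p}\ne0.
$$
But (2.3) is a free resolution of $\mathcal C$ of length two, a contradiction.

Thus (2.3) is a split exact sequence of free $\mathcal O[\partial]$-modules. Counting ranks gives $s=m$. Let $DW$ denote the linearization of $W$. The splitting provides differential operators $\Sigma$ and $T$, with coefficients in $\mathcal O$, such that
$$
\Sigma\,DW+\nabla T=1,\qquad DW\,\Sigma=1,\qquad T\nabla=1.\tag{2.5}
$$
The first identity holds on $\Gamma^\perp$-valued functions and the last on $\Gamma$-valued functions. At a constant current $X$, the last identity shows that ${\rm ad}\,X$ is injective on $\Gamma$.

*Step 4: covariant frames.* Divide each column of $\Sigma$ by $\nabla$:
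$$
\Sigma_a\phi=\phi\,q_a+\nabla(B_a\phi),\qquad q_a\in G\otimes\mathcal O.
$$
Here $B_a$ is a $G$-valued differential operator, and the remainder $q_a$ is unique. At any given current, (2.5) shows that a right inverse of $DW$ is unique up to operators of the form $\nabla B$. So $q_a$ does not depend on the choice of $\Sigma$. A gauge transformation $h$ carries right inverses at $J$ to right inverses at $h\cdot J$. Consequently
$$
q_a(h\cdot J)={\rm Ad}_h\,q_a(J),
$$
and all the $\nabla^kq_a$ are covariant in the same way.

Apply the first identity in (2.5) to $\phi b$, with $b\in\Gamma^\perp$ constant, and take remainders. The remainder of $\phi^{(k)}q$ is $(-1)^k\phi\nabla^kq$. Hence $b$ lies in the $\mathcal O$-span of the $\nabla^kq_a$. This span therefore contains $\mathcal M$, which equals $G\otimes\mathcal O$ by Step 3. So finitely many covariants generate $G\otimes\mathcal O$.

Choose a basis of $G$ in which $\mathcal N$ lies in the lower unitriangular group $\mathcal U$. For each ordered choice $I$ of $\dim G$ of these covariants, form the square matrix $\Phi_I$ having them as columns. Let $f_I$ be the product of its leading principal minors, and discard those $I$ with $f_I=0$. The $f_I$ are invariant. They generate the unit ideal of $\mathcal O$, since the columns of an invertible matrix can be ordered so that all leading minors are nonzero.

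Where $f_I\ne0$, the Gauss decomposition of $\Phi_I$ gives an equivariant map to $\mathcal U$. As a left $\mathcal N$-space, $\mathcal U$ is the product of $\mathcal N$ and an affine space. We thus obtain
$$
g_I\in\mathcal N(\mathcal O[1/f_I]),\qquad g_I(h\cdot J)=h\,g_I(J).
$$
The current $g_I^{-1}\cdot J$ is invariant, and the gauge group acts transitively on the jets of $g_I$. It follows that $\mathcal O[1/f_I]$ is a polynomial ring over $\mathcal R[1/f_I]$, in the coordinates of $g_I$ and their derivatives.

*Step 5: gluing.* The $f_I$ lie in a polynomial subring $\mathcal R^0\subset\mathcal R$ generated by finitely many, say $k$, of the variables $\partial^iW^a$. Let $U\subset{\bf C}^k$ be the union of the sets $\{f_I\ne0\}$.

For every nonempty product $f$ of the $f_I$, the inclusion $\mathcal R^0[1/f]\subset\mathcal O[1/f]$ is a polynomial extension. It therefore induces an isomorphism on algebraic de Rham cohomology. So the Čech-de Rham complexes of $\mathcal R^0$ and of $\mathcal O$, formed with the $f_I$, have the same cohomology. The first computes $H^*(U,{\bf C})$, by Grothendieck's comparison theorem [8]. The second computes the de Rham cohomology of $\mathcal O$, which is ${\bf C}$.

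If ${\bf C}^k\setminus U$ were nonempty, of dimension $c$, Alexander duality would give $H^{2k-2c-1}(U,{\bf C})\ne0$. Hence $U={\bf C}^k$, and the $f_I$ generate the unit ideal of $\mathcal R$.

The invariant functions $g_I^{-1}g_{I'}$ now form an $\mathcal N$-valued Čech cocycle on the affine scheme ${\rm Spec}\,\mathcal R$. It is a coboundary, because $\mathcal N$ is an iterated extension of additive groups. (See [9] for this circle of ideas about unipotent quotients.) So the $g_I$ can be adjusted to glue to an equivariant $g\in\mathcal N(\mathcal O)$. Put $\mathcal J=g^{-1}\cdot J$. Its components lie in $\mathcal R$, and $W(\mathcal J(W))=W$. This is (2.2). ∎

When all components of the current have positive weight, the theorem gives a test by linear algebra.

**Corollary.** *Assume (2.1) and (1.5), with $H$ diagonalizable with real grades, and let $\Gamma^\perp$ lie in grades less than $1$. Then $\mathcal R$ is freely generated if and only if ${\rm ad}\,\bar C_0$ is injective on $\bar\Gamma$.*

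Necessity is Theorem 1. Sufficiency is the known DS recursion [2, 5], applied in $\bar G$. Injectivity forces $\bar\Gamma$ to have negative grades. In grade $k$, the current $e^\epsilon\cdot\bar J$ then equals $[\epsilon_{k-1},\bar C_0]$ plus terms involving only $j$ and higher components of $\epsilon$. So the gauge can be fixed grade by grade.

As an application, let $G$ be simple and $\mathcal S\ne0$. Enlarge the canonical gauge algebra, which has negative grades, by a nonzero subalgebra of nilpotent $\mathcal S$-singlets normalizing it. The ideal $\mathcal I$ is an $\mathcal S$-module without positive grades, so it consists of singlets. Then $\mathcal P$ contains all the other multiplets. These generate a nonzero ideal of $G$, whence $\mathcal I=0$. Since singlets commute with $C_0=M_+$, Theorem 1 shows that *such a secondary reduction is never freely generated*. This extends the result obtained in [2] for the $W^2_{2n}$-algebras.

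## 3. The $sl_2$ Embedding of a General Reduction

We now allow an arbitrary Virasoro density and arbitrary complex weights. The idea of locating the $sl_2$ in the modes that preserve the vacuum comes from Bowcock and Watts [10]. The test on the direction $H$, used for part (b), adapts the argument of [2].

**Theorem 2.** *Assume (2.1). Let $\mathcal R$ have a basis of quasi-primary fields with respect to some Virasoro density $L\in\mathcal R$.*

*(a) There are $M_0,M_\pm\in\bar G$ satisfying (1.7), such that $M_+$ differs from a point of $\bar C_0+\bar\Gamma^\perp$ by a central element. They are nonzero if $\bar\Gamma\ne0$. One has $\kappa=-\langle M_0,M_0\rangle$. The weights of the basis consist of one weight $l+1$ for each spin $l$ multiplet in $\bar G$, together with pairs $(\Delta,1-\Delta)$.*

*(b) If $L=L_H$ with $H$ subject to (1.5), one may take $M_0=\bar H$, $M_+=\bar C_0$ and $M_-\in\bar\Gamma$.*

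*Proof.* We again drop the bars, and work on the section $\mathcal J(W)$ of Theorem 1. There every $\Gamma^\perp$-valued variation is uniquely of the form $D\mathcal J(\xi)+\nabla\epsilon$ with $\epsilon\in\Gamma$. Both $\xi$ and $\epsilon$ are obtained from the variation by differential operators over $\mathcal R$.

Define the operator $P$ by $(P\phi)^a=\{W^a,\int\sum_b\phi_bW^b\}$. The gradient $Y(\phi)$ of $\int\sum_b\phi_bW^b$ is defined modulo $\Gamma$, and gauge invariance says that $\nabla Y(\phi)\in\Gamma^\perp$. We fix its $\Gamma$-part by requiring
$$
\nabla Y(\phi)=D\mathcal J(P\phi).\tag{3.1}
$$

**Lemma.** *Let $W=w$ be constant. The space of formal power series solutions of $P\phi=0$, with the operator $\partial$, is isomorphic to $G$ with the operator ${\rm ad}\,\mathcal J(w)$.*

To prove this, we show that $Y$ maps ${\rm Ker}\,P$ bijectively onto ${\rm Ker}\,\nabla$. It maps into ${\rm Ker}\,\nabla$ by (3.1). It is injective because $DW\,D\mathcal J=1$ gives $D\mathcal J^*Y(\phi)=\phi$. Now let $\nabla y=0$ and put $\phi=D\mathcal J^*y$. The adjoint of the decomposition of variations shows that $\epsilon=y-Y(\phi)$ is $\Gamma$-valued. Then $D\mathcal J(P\phi)+\nabla\epsilon=0$, so $\epsilon=0$ and $P\phi=0$. Finally, $\partial$ acts on ${\rm Ker}\,\nabla\cong G$ as ${\rm ad}\,\mathcal J(w)$. This proves the Lemma.

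*The embedding.* Let $Y_\phi$ be the gradient of $Q_\phi$, normalized as in (3.1), so that $\delta_\phi\mathcal J=\nabla Y_\phi$. By (1.3) and the Jacobi identity, $[\delta_\phi,\delta_\psi]=\delta_{\phi'\psi-\phi\psi'}$. Applying this to $\mathcal J$ shows that $\nabla$ annihilates the difference of the two sides of
$$
\delta_\phi Y_\psi-\delta_\psi Y_\phi-[Y_\phi,Y_\psi]=Y_{\phi'\psi-\phi\psi'}.\tag{3.2}
$$
The operator $\nabla$ raises the total order of any nonzero bilinear differential expression in $\phi$ and $\psi$. Hence (3.2) holds.

For quadratic polynomials $\phi$, the flow $\delta_\phi$ fixes the configuration $W=0$. At this configuration, (3.2) becomes $[Y_\phi,Y_\psi]=Y_{\phi\psi'-\phi'\psi}$, and $\nabla Y_\phi=0$. Evaluating at $W=0$ and $x=0$, we find that
$$
M_+=Y_1,\qquad M_0=-Y_x,\qquad M_-=-Y_{x^2}
$$
satisfy (1.7).

Since $\delta_1=\partial$ and $\mathcal J'=\nabla\mathcal J$, the element $Z=Y_1-\mathcal J\in G\otimes\mathcal R$ satisfies $\nabla Z=0$. By $(*)$, ${\rm Ad}_gZ$ is a constant. It commutes with $C_0+\Gamma^\perp$, so it is central, and $Z$ equals this constant. Thus $M_+=\mathcal J(0)+Z$. By Theorem 1, ${\rm ad}\,M_+$ is injective on $\Gamma$. In particular, $M_+\ne0$ if $\Gamma\ne0$.

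*The central charge.* Taking $\phi=x$ in (1.3) shows that $L$ vanishes at $W=0$. There we have $\int\langle Y_\psi,\nabla Y_\phi\rangle=\kappa\int\psi\phi'''$. Integration by parts gives
$$
\langle Y_\psi,\nabla Y_\phi\rangle=\kappa\psi\phi'''+\partial\beta(\psi,\nabla Y_\phi)
$$
for a bilinear differential expression $\beta$. Symmetrize in $\phi$ and $\psi$, and remove one derivative. The result is
$$
\langle Y_\phi,Y_\psi\rangle=\kappa(\phi\psi''-\phi'\psi'+\phi''\psi)+\beta(\psi,\nabla Y_\phi)+\beta(\phi,\nabla Y_\psi).
$$
For $\phi=\psi=x$ this reads $\langle M_0,M_0\rangle=-\kappa$.

*The weights.* The flows $\delta_\phi$ with $\phi$ quadratic preserve the bracket, fix $W=0$, and act linearly on $W$. So at $W=0$, the entry $P^{ab}$ intertwines their actions on densities of weights $1-\Delta_b$ and $\Delta_a$. Translations and dilations force $P^{ab}=c^{ab}\partial^k$ with $k=\Delta_a+\Delta_b-1$. The vector field $x^2\partial$ then gives
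$$
c^{ab}\,k\,(\Delta_a-\Delta_b)=0.
$$
Thus $P$ splits into blocks labelled by the sets $\{\Delta,1-\Delta\}$. By the Lemma, each block has a finite dimensional kernel.

Let $n(\Delta)$ be the number of generators of weight $\Delta$. Unless the set is $\{l+1,-l\}$ with $l\in\{0,\frac12,1,\dots\}$, the block is a constant antisymmetric matrix. It must be invertible. Hence $n(\Delta)=n(1-\Delta)$, and $n(\frac12)$ is even.

The remaining blocks have the form
$$
\begin{pmatrix}A\,\partial^{2l+1}&B\\-B^t&0\end{pmatrix},
$$
with $A$ and $B$ constant and $B$ of size $n(l+1)\times n(-l)$. The kernel is finite dimensional only if $B$ is injective and $A$ induces an isomorphism ${\rm Ker}\,B^t\to{\rm Coker}\,B$. The kernel is then isomorphic to the space of ${\rm Ker}\,B^t$-valued polynomials of degree at most $2l$. On it, $\partial$ has $n(l+1)-n(-l)$ Jordan blocks of size $2l+1$. By the Lemma, this number is the multiplicity of spin $l$ in $G$. This proves (a).

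*Proof of (b).* At the constant current $J=C_0$, equation (1.6) gives $\delta_\phi J=-\phi''H$. Taking $\phi=x$ yields $\Delta_aW^a(C_0)=0$. Taking $\phi=x^2$ then yields $DW(H)=0$ at $C_0$. By (2.5), $H=\nabla\epsilon$ with the constant $\epsilon=T(H)\in\Gamma$. So $M_-=-2\epsilon$ satisfies $[C_0,M_-]=2H$. The element $[H,M_-]+M_-$ lies in $\Gamma$ and commutes with $C_0$, so it vanishes by Theorem 1.

Finally, subtract constants from the generators of weight zero so that $W(C_0)=0$. Then $\mathcal J(0)$ is conjugate to $C_0$. Hence the spins in (a) are those of the present triple. ∎

We still have to verify that Theorem 2 contains the theorem of [1], where nilpotency of $\Gamma$ is not assumed. Suppose that there is a DS gauge with $\dim V=m$. Then the nilpotent operator ${\rm ad}\,C_0$ is injective on $\Gamma$, so $\mathcal I=0$.

Let $\tau$ be the semisimple part of ${\rm ad}\,\gamma$, for $\gamma\in\Gamma$. It is a skew derivation that preserves $\Gamma$ and maps $C_0+\Gamma^\perp$ into $\Gamma^\perp$. Its flow lies in the Zariski closure of the flow of ${\rm ad}\,\gamma$, so it fixes $\mathcal R$. Choose $X\in C_0+\Gamma^\perp$ with $\tau X=0$.

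Since the gauge section is global, the constant coefficient operator $DW$ at $X$ has rank $m$. It annihilates $\tau\Gamma^\perp$ and $(\partial-{\rm ad}\,X)\Gamma$. Therefore $m\le\dim(\Gamma^\perp/\Gamma)^\tau$, which means that $\tau\Gamma^\perp=\tau\Gamma$.

The space $\tau\Gamma$ is thus stable under $X$ and under $(\Gamma^\perp)^\tau$, and $\Gamma^\perp=(\Gamma^\perp)^\tau+\tau\Gamma$. The subalgebra generated by $\tau\Gamma$ consequently lies in $\mathcal I=0$. So $\tau$ vanishes on $\Gamma^\perp$ and on $G/\Gamma^\perp\cong\Gamma^*$. Hence $\tau=0$, and (2.1) holds.

## 4. Does the $sl_2$ Embedding Determine the $\mathcal W$-Algebra?

The weights allowed by Theorem 2 are those of a canonical algebra tensored with free fields. We now show that the algebra itself can be different.

By *free fields* we mean a freely generated algebra whose generators have field independent brackets. We call two algebras *equivalent* if they become isomorphic, as differential Poisson bracket algebras, after each is tensored with free fields. The isomorphism need not respect the Virasoro densities.

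Take $G=sl_{n+1}$ with the trace form, and with matrix indices $1,\dots,n,0$. Fix integers $n\ge4$ and $3\le r\le\frac n2+1$. Put $l=\frac{n-1}2$ and
$$
C_0=\sum_{i=1}^{n-1}e_{i,i+1},\qquad H={\rm diag}[l,l-1,\dots,-l,0],
$$
$$
\Gamma={\rm span}\{e_{ij}:1\le j<i\le n\}+{\rm span}\{e_{i0}:r<i\le n\}.\tag{4.1}
$$
The constraints are first class, and (1.5) holds. The $sl_2$ embedding is the one belonging to the partition $n+1$ with parts $n$ and $1$, independently of $r$. Denote the invariant ring by $\mathcal R_{n,r}$.

**Theorem 3.** *The reduction (4.1) admits a DS gauge, and $\mathcal R_{n,r}$ has a basis consisting of $L_H$ and primary fields. The weights are*
$$
1,2,\dots,n;\qquad l+1,\ l+1;\qquad(i-l,\ 1+l-i)\quad\hbox{for }1\le i<r.\tag{4.2}
$$
*The algebra $\mathcal R_{n,r}$ is not equivalent to any canonical $\mathcal W$-algebra. For fixed $n$, different values of $r$ give inequivalent algebras.*

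*Proof. The gauge.* Consider the linear problem $\psi'=J\psi$. Put $\chi_0=\psi_0$ and $\chi_1=\psi_1$, and define recursively $\chi_{i+1}=\chi_i'-v_i\chi_0$ for $1\le i<n$. For $i<r$ we take $v_i$ to be the coefficient of $\psi_0$ in $\chi_i'$. For $r\le i<n$ we take $v_i=0$.

The constraints say that $\psi_i'-\psi_{i+1}$ involves only $\psi_0,\dots,\psi_i$, and that $\psi_0'$ involves only $\psi_0,\dots,\psi_r$. Hence $\chi=h\psi$ for a differential polynomial $h\in\exp\Gamma=1+\Gamma$. It is the unique gauge transformation that brings the linear problem to the form
$$
\chi_i'=\chi_{i+1}+v_i\chi_0\quad(1\le i<n),\qquad
\chi_n'=\sum_{j=1}^na_j\chi_j+v_n\chi_0,\qquad
\chi_0'=y\chi_0+\sum_{i=1}^ru_i\chi_i.\tag{4.3}
$$
Here $a_n=-y$, since the current is traceless. This is a DS gauge.

The fields $y,a_j,u_i,v_i$ have scaling weights $1$, $n+1-j$, $l+2-i$ and $i-l$, respectively. This gives (4.2). Only $v_1,\dots,v_{r-1}$ can have nonpositive weight. Rescaling $\psi_0$ defines a charge, preserved by $\delta_\phi$. It equals $1$ on the $u_i$, $-1$ on the $v_i$, and $0$ on the other generators. Moreover
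$$
L_H=a_{n-1}+y^2+\sum_{i<r}u_iv_i+ly',
$$
so $L_H$ can replace $a_{n-1}$ in the basis.

*Triangularity.* For a field $F$ of scaling weight $\Delta$, set $\Lambda_\phi F=\delta_\phi F-\phi F'-\Delta\phi'F$. This defines a derivation, and
$$
\Lambda_\phi(F')=(\Lambda_\phi F)'+\Delta\phi''F.
$$
The action (1.6) extends to the linear problem by $\delta_\phi\psi=\phi\psi'-\phi'H\psi$. Thus $\Lambda_\phi\psi=0$, and $\Lambda_\phi\chi=\epsilon\chi$ with $\epsilon=(\Lambda_\phi h)h^{-1}\in\Gamma$. Applying $\Lambda_\phi$ to the first equation in (4.3) gives
$$
\Lambda_\phi\chi_{i+1}+(\Lambda_\phi v_i)\chi_0=(\Lambda_\phi\chi_i)'+(i-1-l)\phi''\chi_i.\tag{4.4}
$$

By induction, rows $1,\dots,r$ of $\epsilon$ depend only on $\phi$, and $\Lambda_\phi v_i=\sum_{j<i}\epsilon_{ij}v_j$ for $i<r$. The last equation in (4.3) then gives $\Lambda_\phi y=0$ and $\Lambda_\phi u_i=-\sum_{k>i}u_k\epsilon_{ki}$.

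Continuing with (4.4), the remaining rows of $\epsilon$ depend only on $\phi$, $y$, the $u_i$ and $v_1,\dots,v_{r-1}$. The middle equation in (4.3) shows that $\Lambda_\phi a_j$ depends on these and on the $a_k$ with $k>j$. It also shows that $\Lambda_\phi v_n$ does not involve $v_n$. Therefore, in the ordered basis
$$
L_H,\quad y,\quad v_1,\dots,v_{r-1},\quad u_r,\dots,u_1,\quad a_{n-2},\dots,a_1,\quad v_n,\tag{4.5}
$$
$\Lambda_\phi$ of each generator depends only on $\phi$ and the preceding generators.

*A quasi-primary basis.* Let $\Lambda$ be twice the coefficient of $\phi''$ in $\Lambda_\phi$. A homogeneous field is quasi-primary if and only if $\Lambda$ annihilates it. For such a field $F$, of weight $\Delta$,
$$
\Lambda\,\partial^kF=k(2\Delta+k-1)\,\partial^{k-1}F.\tag{4.6}
$$

We correct the generators (4.5) one at a time. The first two are already quasi-primary. Let $F$ be the next generator. Let $\mathcal B$ be the differential ring of the preceding ones, already corrected, with $\tilde v_k$ denoting the corrected $v_k$. It suffices to show that $\Lambda F\in\Lambda\mathcal B$. We can then subtract from $F$ an element of $\mathcal B$ of the same weight and charge.

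By (4.6), $\Lambda$ is locally nilpotent on the span of the derivatives of a generator, and it is surjective there if $\Delta>0$. It is also surjective on a tensor product of such spaces if it is surjective on one factor. This follows by induction from
$$
\Lambda\xi\otimes\eta=\Lambda(\xi\otimes\eta)-\xi\otimes\Lambda\eta.
$$
Hence every monomial containing a generator of positive weight, or a derivative of one, lies in $\Lambda\mathcal B$.

Only monomials in the $\tilde v_k$ and their derivatives remain. They cannot occur in $\Lambda u_i$, because of the charge. In $\Lambda a_j$ they would have to be constants, which is excluded because the weight is $n-j>0$. In $\Lambda v_i$ they must be multiples of $\partial^{i-k-1}\tilde v_k$ with $k<i$. For these,
$$
\Lambda\,\partial^{i-k}\tilde v_k=(i-k)(i+k-n)\,\partial^{i-k-1}\tilde v_k.
$$
The coefficient is nonzero, since $i+k\le2r-3<n$ when $i<r$, and $i+k>n$ when $i=n$. We thus obtain a quasi-primary basis, which is still triangular.

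*A primary basis.* We use the familiar passage to a coordinate in which the Virasoro density vanishes [11]. Since $\kappa\ne0$, there is a unique formal reparametrization $x\mapsto x+O(x^3)$ that transforms $L_H$ to zero. Its Taylor coefficients are differential polynomials in $L_H$. Let $\pi F$ be the value of $F$ after this transformation.

Then $\pi F$ is the unique element of the ring that is invariant under all reparametrizations $x\mapsto x+O(x^3)$ and is congruent to $F$ modulo the differential ideal of $L_H$. The operator $\Lambda$ and the dilations preserve both this ideal and the space of such invariants. They therefore commute with $\pi$. So $\pi F$ is primary whenever $F$ is quasi-primary.

For each generator $F$ after $L_H$, triangularity shows that $\pi F-F$ depends only on the preceding generators. Hence $L_H$ and these $\pi F$ form a basis, as required.

*Inequivalence.* The constant configurations of a freely generated algebra form the affine space ${\rm Spec}\,\mathcal R/(\partial\mathcal R)$. It carries the Poisson structure given by $P$ at $\partial=0$, and this structure does not depend on the basis. Let $\mathcal Z$ be the closed subset on which its corank is maximal. Tensoring with free fields shifts the corank by a constant and multiplies $\mathcal Z$ by an affine space. The following are therefore invariants of equivalence:

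- the difference between the maximal and the minimal corank;
- whether $\mathcal Z$ carries a nonconstant regular function without zeros.

For a canonical algebra the weights are positive. Then $\mathcal Z$ is a cone under a scaling with positive weights, so every regular function without zeros on $\mathcal Z$ is constant.

For $\mathcal R_{n,r}$, the Lemma of Section 3 identifies the corank with the dimension of the centralizer of the constant matrix $X$ in (4.3). Replace $\partial$ by $z$. Then $\chi_i=z^{i-1}\chi_1-p_i\chi_0$, where $p_1=0$ and $p_{i+1}=zp_i+v_i$ for $1\le i\le n$. The ${\bf C}[z]$-module defined by $X$ is generated by $\chi_1$ and $\chi_0$, with the relations
$$
A_1\chi_1=A_0\chi_0,\qquad B_1\chi_1=B_0\chi_0,
$$
where
$$
A_1=z^n-\sum_ja_jz^{j-1},\quad A_0=p_{n+1}-\sum_ja_jp_j,\quad B_1=\sum_iu_iz^{i-1},\quad B_0=z-y+\sum_iu_ip_i.
$$
Let $d$ be the degree of the greatest common divisor of these four polynomials. The two invariant factors of the module have degrees $d$ and $n+1-d$. So the centralizer of $X$ in $sl_{n+1}$ has dimension $n+2d$.

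The value $d=0$ occurs when $B_1=1$. If $u_r\ne0$, then $d\le\deg B_1=r-1$. If $u_r=0$, then either $B_1\ne0$ has degree at most $r-2$, or $B_1=0$ and $B_0=z-y$. In both of these cases $d\le r-2$.

Now take $u_r=t\ne0$ and $v_{r-2}=-1/t$, with all other fields zero. Then
$$
A_1=z^n,\qquad A_0=-z^{n-r+2}/t,\qquad B_1=tz^{r-1},\qquad B_0=0,
$$
and $d=r-1$, because $n-r+2\ge r-1$.

Thus the maximal and minimal coranks differ by $2(r-1)$. The function $u_r$ has no zeros on $\mathcal Z$, and it takes every nonzero value there. Both inequivalence statements follow. ∎

A single $sl_2$ embedding in $sl_{n+1}$ therefore supports at least $\lfloor n/2\rfloor-1$ mutually inequivalent $\mathcal W$-algebras besides the canonical one. All of them come from DS reductions in the sense of [2]. The smallest example, $\mathcal R_{4,3}$, is a reduction of $sl_5$ with weights
$$
-\tfrac12,\ \tfrac12,\ \tfrac12,\ 1,\ \tfrac32,\ 2,\ \tfrac52,\ \tfrac52,\ 3,\ 4.
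$$
The conjecture of [2] assumes nonnegative weights, so it is not contradicted. The example shows that this assumption cannot be relaxed even to allow one generator of weight $-\frac12$.

We have not obtained a list of all pairs $(\Gamma,C_0)$ that yield $\mathcal W$-algebras. Nor have we treated gauge algebras containing non-nilpotent elements, beyond showing that they admit no DS gauge.
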